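\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue, urlcolor=blue]{hyperref}

\setlist[enumerate,1]{label={\normalfont (\arabic*)}}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Brun}{Brun}
\DeclareMathOperator{\Push}{Push}
\DeclareMathOperator{\range}{range}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\subset}{\subseteq}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\II}{\mathcal{I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{main-theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

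\title[Exponential Lower Bounds for the Torelli Group]{Exponential Lower Bounds for Faithful Linear Representations of the Torelli Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K20; Secondary 20F36, 20F38}
\keywords{Torelli group, surface braid group, linear representation}

\begin{document}

\begin{abstract}
  The best known lower bound for the dimension of a faithful representation of
  the genus \(g\) Torelli group is linear in \(g\). We prove an exponential
  one: for \(g \ge 7\), no representation of the Torelli group of dimension at
  most \(2^{(g-3)/7}\) is faithful. The representation is not assumed to extend
  to the mapping class group.

  The bound comes from a rigidity theorem for the pure braid groups of a
  surface of genus \(h\). Up to a character, an irreducible representation of
  dimension \(d < 3^{h/2}\) depends on at most \(5 \log_2 d\) of the strands,
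  however many strands there are. This also gives exponential lower bounds for
  faithful representations of surface braid groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let \(\Sigma = \Sigma_{g,r}^b\) be a compact connected orientable surface with
genus \(g\), \(b\) boundary components and \(r\) marked points, and let
\(\PMod(\Sigma) \le \Mod(\Sigma)\) be its pure and full mapping class groups.
The \emph{Torelli group} \(\II(\Sigma) \le \PMod(\Sigma)\) is the kernel of the
action on the first homology of the complement of the marked points. For a
group \(G\), write \(d(G)\) for the least dimension of a faithful complex
representation of \(G\), with \(d(G) = \infty\) if there is none.

Braid groups and the mapping class group of the closed genus \(2\) surface are
linear \cite{bigelow, krammer, bigelow-budney}. In genus \(g \ge 3\) the
question is open, both for \(\Mod(\Sigma)\) and for \(\II(\Sigma)\). It is
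natural to ask how large a faithful representation would have to be.

For the mapping class group, Korkmaz \cite{korkmaz} obtained the lower bound
\(3g - 2\), and Kaufmann--Salter--Zhang--Zhong \cite{kszz} classified the
representations below it when \(b + r \le 1\). Brevidelli improved the bound to
\(4g - 3\) for \(g \ge 7\) \cite{brevidelli-25}, and very recently to
\(g(g-1) + 1\) for \(\Sigma_g^1\) \cite{brevidelli-26}. These arguments depend
on two facts: nonseparating Dehn twists form a single conjugacy class, and they
act unipotently in low dimension.

The Torelli group contains no such twists, and its representation theory is far
less rigid. Specializing the Magnus representation of \(\II(\Sigma_g^1)\) gives
a continuous family of representations already in dimension \(2g\). As far as
we know, the only general bound is the linear one of \cite{brevidelli-25},
namely \(2g - 2\), which is proved there for the Johnson kernel and the terms of
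the Johnson filtration. Our main result replaces it, for the Torelli group, by
an exponential bound.

\begin{main-theorem}[Theorem~\ref{thm:torelli}]\label{main:torelli}
  Let \(\Sigma\) be a surface of genus \(g \ge 7\). There is a non-Abelian free
  subgroup of \(\II(\Sigma)\) which acts unipotently in every representation
  \(\II(\Sigma) \to \GL_d(\CC)\) with \(d \le 2^{(g-3)/7}\). In particular,
  \[
    d(\II(\Sigma)) > 2^{(g-3)/7}.
  \]
\end{main-theorem}

The free subgroup is explicit: it is a group of Brunnian braids whose strands
are handles of \(\Sigma\). The bound passes to every group containing
\(\II(\Sigma)\). For instance, it holds for the level \(\ell\) subgroups of
\(\Mod(\Sigma_g)\), uniformly in \(\ell\).

Suzuki \cite{suzuki} proved that the Magnus representation is not faithful, and
Church--Farb \cite{church-farb} produced many elements of its kernel by pushing
a handle around the surface. Theorem~\ref{main:torelli} shows that
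handle-pushing obstructs the faithfulness of every representation of
subexponential dimension, no matter how it is constructed.

Pushing \(n\) handles at once embeds the pure braid group \(PB_n(S)\) of a
smaller surface \(S\) into \(\II(\Sigma)\). Most of the paper is devoted to the
following structure theorem for the representations of these groups.

\begin{main-theorem}[Theorem~\ref{thm:few-strands}]\label{main:few-strands}
  Let \(S\) be a compact connected orientable surface of genus \(h \ge 2\) and
  let \(\rho : PB_n(S) \to \GL_d(\CC)\) be irreducible, with \(d < 3^{h/2}\).
  After twisting by a character, \(\rho\) factors through a map \(PB_n(S) \to
  PB_k(S)\) which forgets all but \(k \le 5 \log_2 d\) of the strands.
\end{main-theorem}

\begin{remark}
  Both estimates have the right order of growth. Tensoring \(2\)-dimensional
  irreducible representations of \(\pi_1(S)\), one for each of \(k\) strands,
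  gives a representation of dimension \(d = 2^k\) which needs \(\log_2 d\)
  strands. As for the genus, the braid group of \(\Sigma_h^1\) on \(n \ge 2\)
  strands has a Heisenberg quotient \cite{bps}, with generators \(a_1, b_1,
  \ldots, a_h, b_h\) and a central half twist \(\sigma\) satisfying \([a_i,
  b_i] = \sigma^2\). Setting \(\sigma = \sqrt{-1}\) gives an irreducible
  representation of \(PB_n(\Sigma_h^1)\) of dimension \(2^h\), in which the
  full twist of any two strands acts by \(-1\). None of its strands can be
  forgotten.
\end{remark}

Extending the Burau and Lawrence--Krammer representations from the disk to
other surfaces is known to be delicate; see \cite{an-ko, bgg}.
Theorem~\ref{main:few-strands} implies that no faithful representation of the
classical pure braid group \(PB_n\) extends cheaply.

\begin{main-theorem}[Corollary~\ref{thm:surface-braids}]\label{main:surface-braids}
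  Let \(S\) have genus \(h \ge 2\) and let \(n \ge 3\). A representation of
  \(PB_n(S)\) which is faithful on \(PB_n\) has dimension at least
  \(\min\{3^{h/2}, 2^{n/5}\}\). In particular, \(d(PB_n(S)) \ge \min\{3^{h/2},
  2^{n/5}\}\).
\end{main-theorem}

\begin{remark}
  We do not decide whether any of these groups is linear. We also do not
  improve the bounds of \cite{brevidelli-25} for the Johnson kernel and the
  deeper terms of the Johnson filtration: our proof pushes handles along
  homologically essential loops, and these maps lie outside the Johnson kernel.
\end{remark}

Let us describe the proof of Theorem~\ref{main:few-strands}. An arc \(\alpha\)
between two marked points determines a full twist \(T_\alpha\) and an operator
\(N_\alpha = \rho(T_\alpha) - 1\). As in \cite{brevidelli-25, brevidelli-26},
we study when products of such operators vanish, but we allow products of any
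length. A count of monomials shows that only \(O(\log d)\) disjoint arcs can
have a nonzero product. In the range of a longest nonzero product we find an
eigenvector for the loops of one strand \(w\) which avoid the arcs. The genus
forces each loop encircling one of the arcs to have eigenvalue \(1\).

The main difficulty is to let \(w\) \emph{cross} the arcs. If a crossing moves
the eigenvector, the displacement lies in the ranges of two different longest
products. We therefore work with intersections of ranges, and choose from the
outset an intersection which cannot be refined in this way. The vector is then
an eigenvector for all loops of \(w\), which form a normal subgroup.
Intersections of ranges of single operators \(\rho(\sigma_i) - 1\) were used by
Sysoeva \cite{sysoeva} in her work on the classical braid groups. Testing
faithfulness on a normal subgroup, such as the Brunnian braids, goes back to
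Long \cite{long}.

\subsection{Outline of the Paper}

Section~\ref{sec:background} sets up the topology: point-pushing, disk-pushing
and the embedding of surface braid groups in the Torelli group.
Section~\ref{sec:degree} bounds the length of a nonzero product of operators
\(N_\alpha\). Section~\ref{sec:eigenvectors} contains the central argument,
which produces a strand whose loops act by scalars
(Proposition~\ref{thm:scalar-strand}). The three theorems are deduced in
Section~\ref{sec:bounds}.

\section{Background Results on Surface Braid Groups}
\label{sec:background}

Throughout, \(S\) is a compact connected oriented surface of genus \(h \ge 2\),
and \(P\) is a set of \(n\) marked points in its interior. The \emph{pure braid
group} of \(S\) is
\[
  PB_n(S) = \ker \bigl( \PMod(S, P) \to \Mod(S) \bigr).
\]
It is isomorphic to the fundamental group of the space of ordered
configurations of \(n\) points in \(S\). Boundaries of disks and subsurfaces are
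always taken disjoint from \(P\). Homology has integer coefficients and
\(\langle \, , \rangle\) is the intersection pairing. Our reference for the
standard facts below is \cite[Chapters~3, 4, 6 \& 9]{farb-margalit}.

\subsection{Arcs \& Point-Pushing}
\label{sec:arcs}

An \emph{arc} is an embedded path in the interior of \(S\) which joins two
distinct marked points and meets \(P\) nowhere else. Disjoint arcs have, in
particular, no common endpoint. For an arc \(\alpha\), let \(T_\alpha \in
PB_n(S)\) be the Dehn twist about the boundary of a regular neighborhood of
\(\alpha\). We have \(f T_\alpha f^{-1} = T_{f(\alpha)}\), and twists along
disjoint arcs commute.

Forgetting a point \(w \in P\) gives the Birman exact sequence
\begin{equation}\label{eq:birman}
  1 \longrightarrow F_w \longrightarrow PB_n(S) \longrightarrow PB_{n-1}(S)
  \longrightarrow 1.
\end{equation}
For a subsurface \(Y \subset S\) containing \(w\), put \(Y_w = Y \setminus (P
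\setminus \{w\})\). With the appropriate convention for composing loops,
pushing \(w\) is an isomorphism \(\Push : \pi_1(S_w, w) \to F_w\), and
\begin{equation}\label{eq:naturality}
  f \Push(c) f^{-1} = \Push(f(c)) \qquad \text{for all } f \in PB_n(S).
\end{equation}
Forgetting all points other than \(w\) and Abelianizing gives a homomorphism
\[
  \theta_w : PB_n(S) \to H_1(S),
\]
which takes \(\Push(c)\) to the homology class of \(c\) in \(S\).

Let \(D\) be a closed disk in the interior of \(S\) with \(w \notin D\). Let
\(\delta\) be an embedded path from \(w\) to \(\partial D\) whose interior
avoids \(D \cup P\). The \emph{lasso around \(D\)} along \(\delta\) is the push
of the loop which follows \(\delta\), runs once around \(\partial D\) and
returns along \(\delta\). All lassos turn in the same direction, chosen so that
a lasso around a single marked point \(x\) is the twist \(T_\gamma\) along the
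corresponding arc \(\gamma\) from \(w\) to \(x\).

A \emph{fan} for \(D\) along \(\delta\) is a family of arcs \(\gamma_x\) from
\(w\) to \(x\), one for each \(x \in D \cap P\), which meet each other only at
\(w\), run parallel to \(\delta\) until they enter \(D\), and then stay in
\(D\). The corresponding loops are a standard basis of \(\pi_1(D \setminus
P)\), transported to \(w\) along \(\delta\). In particular,
\begin{equation}\label{eq:lasso}
  \text{the lasso around } D \text{ is the product of the } T_{\gamma_x},
  \ x \in D \cap P, \text{ in some order.}
\end{equation}

\subsection{Pushing Disks}

The genus of \(S\) enters our arguments only through the next lemma.

\begin{lemma}\label{thm:disk-pushing}
  Let \(D\) be a closed disk in the interior of \(S\). Let \(Y \subset S
  \setminus \operatorname{int} D\) be a connected subsurface which has
  \(\partial D\) as a boundary component and contains \(w \in P\). For each
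  oriented nonseparating simple closed curve \(a \subset Y \setminus P\), there
  is \(f_a \in PB_n(S)\), supported in \(Y\), which acts on \(H_1(Y_w)\) by
  \[
    c \longmapsto c \pm \langle a, c \rangle [\partial D].
  \]
\end{lemma}

\begin{proof}
  Join \(a\) to \(\partial D\) by an embedded path in \(Y \setminus P\) whose
  interior avoids \(a\). A regular neighborhood in \(Y\) of the union of \(a\),
  \(\partial D\) and this path is a pair of pants without marked points. Call
  its boundary curves \(\partial D\), \(a'\) and \(a''\), and set \(f_a =
  T_{a'} T_{a''}^{-1}\). Since \(a'\) and \(a''\) bound an annulus in \(S\),
  the class \(f_a\) lies in \(PB_n(S)\).

  Orient \(a'\) and \(a''\) parallel to \(a\). In \(H_1(Y_w)\) we have \([a'] -
  [a''] = \pm [\partial D]\), and \([\partial D]\) pairs trivially with every
  class. Hence \(\langle a', c \rangle = \langle a'', c \rangle = \langle a, c
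  \rangle\), and the transvection formula for Dehn twists gives \(f_a(c) = c +
  \langle a, c \rangle ([a'] - [a''])\).
\end{proof}

\begin{corollary}\label{thm:twist-is-commutator}
  Let \(Z \subset S\) be a one-holed torus containing an arc \(\alpha\) and no
  marked points other than its endpoints. Let \(G_Z \le PB_n(S)\) be the
  subgroup of classes supported in \(Z\). Then \(T_\alpha \in [G_Z, G_Z]\).
\end{corollary}

\begin{proof}
  Let \(w\) and \(x\) be the endpoints of \(\alpha\), let \(D\) be a small disk
  around \(x\), and put \(Y = Z \setminus \operatorname{int} D\). Pushing \(w\)
  induces a homomorphism \(\varphi : H_1(Y_w) \to G_Z^{\operatorname{ab}}\),
  and \(\pm\varphi([\partial D])\) is the class of \(T_\alpha\). Choose curves
  \(a, b \subset Y \setminus P\) meeting once. Since \(f_a \in G_Z\),
  equation~(\ref{eq:naturality}) gives \(\varphi \circ f_a = \varphi\). But
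  \(f_a([b]) = [b] \pm [\partial D]\), so \(\varphi([\partial D]) = 0\).
\end{proof}

\subsection{Brunnian Braids \& the Torelli Group}
\label{sec:brunnian}

Choose a disk \(\DD\) in the interior of \(S\) containing \(P\). The classical
pure braid group \(PB_n = \PMod(\DD, P)\) embeds in \(PB_n(S)\)
\cite[Theorem~3.18]{farb-margalit}. Let \(F_w(\DD) \triangleleft PB_n\) be the
group of pushes of \(w\) inside \(\DD\). It is free of rank \(n - 1\) and lies
in \(F_w \cap \ker \theta_w\). The group of \emph{Brunnian braids} is
\[
  \Brun_n = \bigcap_{w \in P} F_w(\DD).
\]

\begin{lemma}\label{thm:brunnian-free}
  For \(n \ge 3\), the group \(\Brun_n\) is free and non-Abelian.
\end{lemma}

\begin{proof}
  In a non-Abelian free group, every nontrivial normal subgroup is non-Abelian
  and has trivial centralizer. Two such subgroups therefore intersect
  nontrivially, as otherwise they would commute. Fix \(x \in P\). For \(w \ne
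  x\), the subgroup \(F_x(\DD) \cap F_w(\DD)\) is normal in \(F_x(\DD)\) and
  contains the twist along an arc from \(x\) to \(w\). So \(\Brun_n\) is a
  nontrivial normal subgroup of \(F_x(\DD)\).
\end{proof}

\begin{proposition}\label{thm:embedding}
  If \(\Sigma\) has genus \(g \ge h + n + 1\), then \(PB_n(\Sigma_h^1)\) embeds
  in \(\II(\Sigma)\).
\end{proposition}

\begin{proof}
  Let \(S = \Sigma_h^1\), and let \(Y \cong \Sigma_h^{n+1}\) be obtained by
  removing a small open disk around each marked point. The kernel \(\Gamma\) of
  \(\Mod(Y) \to \Mod(S)\) is the framed pure braid group: the fundamental group
  of the space of ordered configurations of \(n\) points in \(S\), each with a
  unit tangent vector \cite{bellingeri-gervais}. Since \(S\) has boundary, it
  carries a nowhere vanishing vector field. This gives a section of the map
  forgetting the tangent vectors, and hence an embedding \(PB_n(S)
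  \hookrightarrow \Gamma\).

  Glue a one-holed torus to each of the \(n\) new boundary components of \(Y\).
  The result is \(\Sigma_{h+n}^1\), which embeds in \(\Sigma\) away from the
  marked points, with complement of positive genus. Every component of \(\Sigma
  \setminus Y\) then has positive genus, so \(\Mod(Y) \to \PMod(\Sigma)\) is
  injective \cite[Theorem~3.18]{farb-margalit}.

  All boundary curves of \(Y\) separate \(\Sigma\). The homology of the
  complement of the marked points is thus spanned by curves disjoint from \(Y\)
  and curves contained in \(Y\). An element \(f \in \Gamma\) fixes the former.
  If \(c \subset Y\), then \([f(c)] - [c]\) lies in the kernel of \(H_1(Y) \to
  H_1(S)\). This kernel is spanned by the \(n\) new boundary curves, each of
  which bounds an unmarked one-holed torus in \(\Sigma\). Hence \(\Gamma \le
  \II(\Sigma)\).
\end{proof}

\section{Commutation Relations and the Degree of a Representation}
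\label{sec:degree}

Let \(\rho : PB_n(S) \to \GL_d(\CC)\) be a representation. For an arc
\(\alpha\), write
\[
  L_\alpha = \rho(T_\alpha), \qquad N_\alpha = L_\alpha - 1.
\]
The \emph{degree} of \(\rho\) is the largest \(m \ge 0\) for which there are
pairwise disjoint arcs \(\alpha_1, \ldots, \alpha_m\) with \(N_{\alpha_1}
\cdots N_{\alpha_m} \ne 0\). The empty product is the identity. In this section
we show that the degree of a small representation is logarithmic in its
dimension. We start with an elementary count.

\begin{lemma}\label{thm:monomials}
  Let \(A_1, B_1, \ldots, A_m, B_m \in M_d(\CC)\), and suppose that \(A_i\) and
  \(B_i\) commute with \(A_j\) and \(B_j\) whenever \(i \ne j\). If \(\prod_i
  (A_i B_i - B_i A_i) \ne 0\), then \(3^m \le d^2\).
\end{lemma}

\begin{proof}
  We show that the \(3^m\) monomials \(X_1 \cdots X_m\), with \(X_i \in \{1,
  A_i, B_i\}\), are linearly independent. The \emph{support} of a monomial is
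  the set of indices \(i\) at which \(A_i\) or \(B_i\) is chosen.

  Suppose there is a nontrivial linear relation. Among the monomials with
  nonzero coefficient, pick one, \(X_1 \cdots X_m\), whose support \(I\) is
  maximal. For \(i \in I\), let \(X_i'\) be the letter of \(A_i, B_i\) other
  than \(X_i\). Apply to the relation the maps \(M \mapsto X_i' M - M X_i'\)
  for all \(i \in I\). The \(i^{\text{th}}\) map affects only the
  \(i^{\text{th}}\) factor of a monomial, and kills the monomial unless that
  factor is \(X_i\). A surviving monomial thus agrees with the chosen one on
  \(I\), and equals it by the maximality of \(I\). We are left with
  \(\prod_{i \in I} (A_i B_i - B_i A_i) = 0\), contrary to the hypothesis.
\end{proof}

\begin{proposition}\label{thm:degree-bound}
  If \(d < 3^{h/2}\), then the degree \(m\) of \(\rho\) satisfies \(3^m \le
  d^2\). In particular, \(3m \le 4 \log_2 d\).
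\end{proposition}

\begin{proof}
  Let \(k = \min\{m, h\}\) and choose pairwise disjoint arcs with
  \(N_{\alpha_1} \cdots N_{\alpha_k} \ne 0\). Remove from \(S\) disjoint open
  disks around these arcs and around the remaining marked points. What is left
  has genus \(h\), so it contains \(k\) disjoint one-holed tori. Joining the
  \(i^{\text{th}}\) torus to the disk around \(\alpha_i\) by a band, with the
  bands pairwise disjoint, we obtain disjoint one-holed tori \(Z_i \supseteq
  \alpha_i\) as in Corollary~\ref{thm:twist-is-commutator}.

  Let \(\mathcal{A}_i \subset M_d(\CC)\) be the algebra spanned by
  \(\rho(G_{Z_i})\). These algebras commute with one another. By
  Corollary~\ref{thm:twist-is-commutator}, the operator \(N_{\alpha_i}\)
  vanishes in the largest commutative quotient of \(\mathcal{A}_i\). It is
  therefore a sum of terms \(C (AB - BA) C'\) with \(A, B, C, C' \in
  \mathcal{A}_i\). Expanding the nonzero product \(N_{\alpha_1} \cdots
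  N_{\alpha_k}\), we find \(A_i, B_i \in \mathcal{A}_i\) with \(\prod_i (A_i
  B_i - B_i A_i) \ne 0\).

  Lemma~\ref{thm:monomials} now gives \(3^k \le d^2 < 3^h\). So \(k < h\), and
  hence \(k = m\). Finally, \(2^{3m} \le 3^{2m} \le d^4\).
\end{proof}

\section{Eigenvectors of Point-Pushing Subgroups}
\label{sec:eigenvectors}

The goal of this section is the following statement.

\begin{proposition}\label{thm:scalar-strand}
  Let \(\rho : PB_n(S) \to \GL_d(\CC)\) be irreducible, with \(d < 3^{h/2}\)
  and \(n > 5 \log_2 d\). Then there are \(w \in P\) and a character \(\psi :
  H_1(S) \to \CC^\times\) such that each \(f \in F_w\) acts by the scalar
  \(\psi(\theta_w(f))\).
\end{proposition}

Fix such a representation \(\rho\) and let \(m\) be its degree. We first choose
the subspace in which we will look for an eigenvector.

A \emph{wedge} is a union of two arcs which share one endpoint, the
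\emph{apex}, and are otherwise disjoint. A \emph{cell} is an arc or a wedge,
and a \emph{configuration} is a set \(X\) of \(m\) pairwise disjoint cells. A
\emph{selection} from \(X\) consists of one arc from each cell, so there are
two choices for each wedge and one for each of the other cells. Put
\[
  U_X = \bigcap_{(\alpha_1, \ldots, \alpha_m)}
        \range (N_{\alpha_1} \cdots N_{\alpha_m}) \le \CC^d,
\]
where the intersection runs over all selections from \(X\). By the definition
of the degree,
\begin{equation}\label{eq:annihilation}
  N_\gamma U_X = 0 \quad
  \text{if the arc } \gamma \text{ is disjoint from all arcs of some selection
  from } X.
\end{equation}

The definition of the degree also provides a configuration without wedges for
which \(U_X \ne 0\). \emph{Among all configurations with \(U_X \ne 0\), fix
one, \(X\), with the largest possible number of wedges.} When \(m = 0\), it is
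empty and \(U_X = \CC^d\).

Let \(D_1, \ldots, D_m\) be disjoint closed regular neighborhoods of the cells.
They are disks, and we take them to contain no marked points off the cells. Set
\[
  Y = S \setminus \bigcup_i \operatorname{int} D_i, \qquad Q = P \cap Y.
\]
A cell contains at most three marked points, so
Proposition~\ref{thm:degree-bound} gives
\begin{equation}\label{eq:spare-points}
  \# Q \ge n - 3m > \log_2 d.
\end{equation}

For \(w \in Q\), let \(E_w \le F_w\) be the group of pushes of \(w\) along
loops in \(Y_w\). Its elements are supported in \(Y\), so they commute with the
twists along all arcs of \(X\). Thus \(E_w\) preserves \(U_X\).

\begin{lemma}\label{thm:eigenvector}
  For some \(w \in Q\), the group \(E_w\) has a common eigenvector in \(U_X\).
\end{lemma}

\begin{proof}
  We claim that the actions of \(E_w\) and \(E_{w'}\) on \(U_X\) commute for
  distinct \(w, w' \in Q\). Take \(f \in E_{w'}\) and \(c \in \pi_1(Y_w, w)\).
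  The class \(f\) is represented by the end of an isotopy which is supported in
  \(Y\) and fixes every marked point except \(w'\). Hence \(f(c)\) and \(c\)
  become homotopic once the puncture \(w'\) of \(Y_w\) is filled in. In other
  words, \(f(c) c^{-1}\) lies in the normal closure, in \(\pi_1(Y_w, w)\), of a
  loop around \(w'\).

  Fix an arc \(\gamma \subset Y\) from \(w\) to \(w'\). By
  (\ref{eq:naturality}), the commutator \([f, \Push(c)] = \Push(f(c) c^{-1})\)
  is a product of elements
  \[
    e T_\gamma^{\pm 1} e^{-1} = T_{e(\gamma)}^{\pm 1}, \qquad e \in E_w.
  \]
  Each arc \(e(\gamma)\) lies in \(Y\), so these elements act trivially on
  \(U_X\) by (\ref{eq:annihilation}). This proves the claim.

  Thus \(U_X\) is a nonzero representation of the direct product \(\prod_{w \in
  Q} E_w\). An irreducible subrepresentation is a tensor product of irreducible
  representations of the factors. Its dimension is at most \(d\), which is less
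  than \(2^{\# Q}\) by (\ref{eq:spare-points}). So one of the tensor factors is
  \(1\)-dimensional.
\end{proof}

Fix such a point \(w \in Q\) and a nonzero common eigenvector \(u \in U_X\).
There is a character \(\chi : H_1(Y_w) \to \CC^\times\) such that
\[
  \rho(\Push(c)) u = \chi([c]) u \qquad \text{for all } c \in \pi_1(Y_w, w).
\]
For each \(i\), choose a path \(\delta_i \subset Y\) from \(w\) to \(\partial
D_i\) as in \S\ref{sec:arcs}, disjoint from the other disks. Let \(\zeta_i \in
E_w\) be the lasso around \(D_i\) along \(\delta_i\).

\begin{lemma}\label{thm:lassos-fix}
  Each lasso \(\zeta_i\) fixes \(u\).
\end{lemma}

\begin{proof}
  We must show that \(q = \chi([\partial D_i])\) equals \(1\). Since \(Y\) has
  genus \(h\), there are simple closed curves \(a_1, b_1, \ldots, a_h, b_h
  \subset Y \setminus P\) with \(\langle a_j, b_j \rangle = 1\) and \(\langle
  a_j, b_k \rangle = 0\) for \(j \ne k\). Apply Lemma~\ref{thm:disk-pushing} to
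  the disk \(D_i\). For \(J \subset \{1, \ldots, h\}\), let \(f_J\) be the
  product of the \(f_{a_j}\) with \(j \in J\), in increasing order.

  By (\ref{eq:naturality}), the vector \(\rho(f_J)^{-1} u\) is a common
  eigenvector of \(E_w\), with character \(\chi \circ f_J\). As \([\partial
  D_i]\) pairs trivially with every class,
  \[
    \chi(f_J [b_j]) =
    \begin{cases}
      q^{\pm 1} \chi([b_j]) & \text{if } j \in J, \\
      \chi([b_j])           & \text{if } j \notin J.
    \end{cases}
  \]
  If \(q \ne 1\), these \(2^h\) characters are distinct, so the corresponding
  eigenvectors are linearly independent. This is impossible, because \(d <
  3^{h/2} < 2^h\).
\end{proof}

The \(i^{\text{th}}\) cell is an embedded interval in the interior of \(D_i\)
passing through all marked points of \(D_i\). By approaching this interval from
one side, we may choose a fan \((\gamma_x)_{x \in D_i \cap P}\) along
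\(\delta_i\) such that each \(\gamma_x\) meets the cell only at \(x\) and is
disjoint from the other disks. The next lemma is where the choice of \(X\) is
used.

\begin{lemma}\label{thm:fans-fix}
  For each \(i\) and each \(x \in D_i \cap P\), the twist \(T_{\gamma_x}\)
  fixes \(u\).
\end{lemma}

\begin{proof}
  There are two possibilities for the \(i^{\text{th}}\) cell.

  \noindent\textbf{Case 1.} The cell is a wedge, with apex \(z\) and ends \(x\)
  and \(y\). The arc \(\gamma_x\) is disjoint from the arc of the wedge joining
  \(z\) to \(y\), and from all other cells. So \(T_{\gamma_x}\) fixes \(u\) by
  (\ref{eq:annihilation}). The same holds for \(T_{\gamma_y}\). By
  (\ref{eq:lasso}), the lasso \(\zeta_i\) is the product of \(T_{\gamma_x}\),
  \(T_{\gamma_y}\) and \(T_{\gamma_z}\) in some order. It fixes \(u\) by
  Lemma~\ref{thm:lassos-fix}, and hence so does \(T_{\gamma_z}\).

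  \noindent\textbf{Case 2.} The cell is an arc \(\alpha\). Name its endpoints
  \(x\) and \(y\) so that \(\zeta_i = T_{\gamma_x} T_{\gamma_y}\).
  Lemma~\ref{thm:lassos-fix} says that \(L_{\gamma_y} u = L_{\gamma_x}^{-1}
  u\). Subtracting \(u\) gives two expressions for one vector,
  \begin{equation}\label{eq:two-expressions}
    v = N_{\gamma_y} u = - N_{\gamma_x} L_{\gamma_x}^{-1} u.
  \end{equation}

  The union \(\gamma_x \cup \gamma_y\) is a wedge with apex \(w\), disjoint
  from all cells of \(X\) other than \(\alpha\). Let \(X'\) be the
  configuration obtained from \(X\) by replacing \(\alpha\) with this wedge. We
  claim that \(v \in U_{X'}\).

  Choose one arc from each of the other \(m - 1\) cells, and let \(M\) be the
  product of the corresponding operators \(N_\beta\). It commutes with
  \(L_\alpha\), \(L_{\gamma_x}\) and \(L_{\gamma_y}\). Since \(u\) lies in the
  range of \(N_\alpha M = M N_\alpha\), we can write \(u = M u'\). Then
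  (\ref{eq:two-expressions}) becomes
  \[
    v = N_{\gamma_y} M u' = - N_{\gamma_x} M L_{\gamma_x}^{-1} u'.
  \]
  So \(v\) lies in the ranges of both \(N_{\gamma_y} M\) and \(N_{\gamma_x}
  M\). As \(M\) varies, these are the products attached to all selections from
  \(X'\), which proves the claim.

  But \(X'\) has one more wedge than \(X\), so \(U_{X'} = 0\) and \(v = 0\).
  Therefore \(L_{\gamma_y} u = u = L_{\gamma_x}^{-1} u\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{thm:scalar-strand}]
  By van Kampen's theorem, \(F_w\) is generated by \(E_w\) and the twists
  \(T_{\gamma_x}\) of the \(m\) fans. Lemmas~\ref{thm:eigenvector}
  and~\ref{thm:fans-fix} thus show that \(u\) is a common eigenvector of
  \(F_w\). Its eigenvalues define a character of \(H_1(S_w)\).

  This character is trivial on the loop around each \(x \in P \setminus
  \{w\}\). For \(x \notin Q\) this is Lemma~\ref{thm:fans-fix}. For \(x \in Q\)
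  it follows from (\ref{eq:annihilation}), applied to an arc from \(w\) to
  \(x\) in \(Y\). These loops generate the kernel of the surjection \(H_1(S_w)
  \to H_1(S)\), so the character descends to some \(\psi : H_1(S) \to
  \CC^\times\).

  In the irreducible representation \((\psi \circ \theta_w)^{-1} \otimes \rho\)
  of \(PB_n(S)\), the normal subgroup \(F_w\) fixes \(u \ne 0\). Its fixed
  vectors form an invariant subspace, which must be all of \(\CC^d\).
\end{proof}

\section{Lower Bounds for Faithful Representations of the Torelli Group}
\label{sec:bounds}

We now deduce the theorems of the introduction, beginning with the structure
theorem.

\begin{theorem}[Theorem~\ref{main:few-strands}]\label{thm:few-strands}
  Let \(\rho : PB_n(S) \to \GL_d(\CC)\) be irreducible, with \(d < 3^{h/2}\).
  There are a forgetful map \(\pi : PB_n(S) \to PB_k(S)\) with \(k \le 5 \log_2
  d\), an irreducible representation \(\rho'\) of \(PB_k(S)\) and a character
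  \(\eta\) of \(PB_n(S)\) such that \(\rho = \eta \otimes (\rho' \circ \pi)\).
\end{theorem}

\begin{proof}
  We argue by induction on \(n\). If \(n \le 5 \log_2 d\), take \(\pi\) to be
  the identity. Otherwise, let \(w\) and \(\psi\) be given by
  Proposition~\ref{thm:scalar-strand}. By (\ref{eq:birman}), the representation
  \((\psi \circ \theta_w)^{-1} \otimes \rho\) descends to \(PB_{n-1}(S)\). It
  is irreducible of dimension \(d\), so the induction hypothesis applies.
\end{proof}

\begin{corollary}[Theorem~\ref{main:surface-braids}]\label{thm:surface-braids}
  Let \(n \ge 3\) and let \(\rho : PB_n(S) \to \GL_d(\CC)\) be any
  representation with \(d < \min\{3^{h/2}, 2^{n/5}\}\). Then \(\Brun_n\) acts
  unipotently, and \(\Brun_n \cap \ker \rho\) is a non-Abelian free group. In
  particular, \(\rho\) is not faithful on \(PB_n\).
\end{corollary}

\begin{proof}
  Every composition factor of \(\rho\) satisfies the hypotheses of
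  Proposition~\ref{thm:scalar-strand}. So for each factor there is a point
  \(w\), depending on the factor, such that \(F_w \cap \ker \theta_w\) acts
  trivially on it. The group \(\Brun_n\) lies in \(F_w \cap \ker \theta_w\) for
  every \(w\), and thus acts trivially on all composition factors.

  In a basis adapted to a composition series, \(\rho(\Brun_n)\) consists of
  upper unitriangular matrices. Hence \(\ker \rho\) contains the
  \(d^{\text{th}}\) term of the lower central series of \(\Brun_n\), which is
  non-Abelian by Lemma~\ref{thm:brunnian-free}.
\end{proof}

\begin{theorem}[Theorem~\ref{main:torelli}]\label{thm:torelli}
  Let \(\Sigma\) be a surface of genus \(g \ge 7\) and put \(n = \lfloor
  5(g-3)/7 \rfloor + 1\). There is a copy of \(\Brun_n\) in \(\II(\Sigma)\)
  which acts unipotently in every representation \(\rho : \II(\Sigma) \to
  \GL_d(\CC)\) with \(d \le 2^{(g-3)/7}\). The kernel of any such \(\rho\)
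  contains a non-Abelian free group.
\end{theorem}

\begin{proof}
  Let \(t = (g-3)/7\) and \(h = \lfloor 2t \rfloor + 1\), so that \(n = \lfloor
  5t \rfloor + 1\). Since \(g \ge 7\), we have \(h \ge 2\) and \(n \ge 3\).
  Moreover, \(h + n + 1 \le 7t + 3 = g\). Proposition~\ref{thm:embedding}
  therefore gives inclusions
  \[
    \Brun_n \le PB_n(\Sigma_h^1) \le \II(\Sigma),
  \]
  which do not depend on \(\rho\). If \(d \le 2^t\), then \(d < 2^{h/2} <
  3^{h/2}\) and \(d < 2^{n/5}\). The conclusion follows by applying
  Corollary~\ref{thm:surface-braids} to the restriction of \(\rho\) to
  \(PB_n(\Sigma_h^1)\).
\end{proof}

\end{document}
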